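\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Resonant supercurrent noise in an arbitrary weak link}

\

In a Comment on the work of Averin and Imam \cite{Averin}, Mart\'{\i}n-Rodero, Levy Yeyati, Garc\'{\i}a-Vidal and Cuevas \cite{Comment} stressed that the supercurrent noise of a point contact has two peaks: one at zero frequency, and a resonance at twice the energy $\omega_S$ of the Andreev level. From the spectrum of Ref.~\cite{noise} they obtained the ratio of the two weights,
\begin{equation}
\frac{S(2\omega_S)}{S(0)}=\frac{1-\alpha}{2}\,\tan^2\frac{\phi}{2}\,\cosh\frac{\omega_S}{k_BT},
\label{old}
\end{equation}
for a channel of transmission $\alpha$ at phase difference $\phi$. Here $\omega_S^2=\Delta^2[1-\alpha\sin^2(\phi/2)]$, and we set $\hbar=1$.

This result requires, however, energy-independent scattering between two identical superconductors. For such short contacts the response is now known at all frequencies \cite{Kos,Jacquet}. At finite length, the current matrix elements that fix the weights have been worked out for nanowire models \cite{Park,Metzger,Fauvel} and for a resonant level \cite{Kurilovich}, and there is a scattering theory of the multiterminal linear response \cite{Virtanen}. Model-independent inequalities have recently been obtained for the static energy-phase relation \cite{Akhmerov} and for frequency moments of the admittance \cite{QFI}. To our knowledge, none of these works determines which peak weights are possible.

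The question matters for experiments like those of Refs.~\cite{Tosi,Shvetsov}, where the links need not be short and the matrix element behind the resonance also couples the Andreev qubit to a resonator. In this note we answer it for all noninteracting weak links. We extend Eq.~(\ref{old}) to any single-channel junction, and we find the exact set of attainable weights for any number of channels and terminals. It turns out that Eq.~(\ref{old}) is an upper bound for all junctions with equal gaps if $\omega_S\le(\sqrt5-1)\Delta/2$, and that it can be exceeded at every higher subgap energy.

We consider a finite normal region $C$ with an arbitrary one-particle Hamiltonian. It is joined to leads $j$ having $N_j$ channels and step-like pair potentials $\Delta_je^{i\phi_j}$, which are treated in the Andreev approximation. Scattering is spin independent unless stated otherwise, but it need not be time-reversal symmetric. All levels considered lie below the smallest gap, and for an energy $E$ we write
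\[
E=\Delta_j\cos\gamma_j,\qquad \kappa_j=\Delta_j\sin\gamma_j,\qquad 0<\gamma_j<\pi .
\]
Let $I^j_{mn}$ be the matrix element of the current entering lead $j$ between bound states $m,n$ of the Bogoliubov--de Gennes equation. By Wick's theorem these states contribute
\begin{equation}
2\pi\sum_{m,n}|I^j_{mn}|^2(f_m+f_n-2f_mf_n)\,\delta(\omega-E_m+E_n)
\label{wick}
\end{equation}
to the symmetrized noise in that lead, where $f_n$ is the Fermi function at $E_n$. A state $n$ of energy $\omega_S>0$ has a partner $\bar n$ at $-\omega_S$, and we put
\[
I_j=I^j_{nn}=-I^j_{\bar n\bar n},\qquad J_j=I^j_{\bar nn}.
\]
By $S(0)$ and $S(2\omega_S)$ we mean the weights contributed by one level that has no degeneracy other than spin. According to Eq.~(\ref{wick}), their ratio is $S(2\omega_S)/S(0)=(|J_j|^2/2I_j^2)\cosh(\omega_S/k_BT)$.

Our first result concerns two single-channel leads. Let $\alpha_\pm$ be the normal-state transmissions at the energies $\pm\omega_S$, and $r_\pm$ the amplitudes for reflection back into lead 2. The noise in lead 1 then obeys
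\begin{equation}
\frac{S(2\omega_S)}{S(0)}=\frac{\kappa_1^2}{2\Delta_1^2}\,
\frac{|e^{-i\gamma_2}r_+-e^{i\gamma_2}r_-|^2}{\alpha_+\alpha_-\sin^2(\phi-\phi_0)}\,
\cosh\frac{\omega_S}{k_BT}
\label{exact}
\end{equation}
whenever the denominator is not zero. Here $\phi=\phi_1-\phi_2$. The shift $\phi_0$ is defined below, and can be set to zero if $C$ is time-reversal symmetric. For constant $r$ and equal gaps one has $\sin^2\gamma=\alpha\sin^2(\phi/2)$, and Eq.~(\ref{old}) is recovered.

The resonance is therefore an interference between the reflections at two energies, and is not controlled by $1-\alpha$ alone. For a point scatterer at flight times $t_1,t_2$ from the leads \cite{Bagwell}, the squared modulus in Eq.~(\ref{exact}) is $4(1-\alpha)\sin^2(\gamma_2-2\omega_St_2)$. For equal gaps and $t_2>0$, the equation $\gamma=2\omega_St_2$ always has a root. By Eq.~(\ref{secular}) below, a level reaches this energy at $\phi=2\omega_S(t_1-t_2)$. Provided $\sin\phi\ne0$, the resonance is then absent from lead 1, however small $\alpha$ may be.

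Our second result holds for any number of leads and channels. Every Andreev level satisfies $\sum_jI_j=0$ and
\begin{equation}
\sum_j\frac{1}{\kappa_j}\Big[I_j^2+\frac{\Delta_j^2}{\kappa_j^2}|J_j|^2\Big]^{1/2}
+\frac{1}{\omega_S}\Big|\sum_jJ_j\Big|\le 2e .
\label{region}
\end{equation}
{\it There is no other restriction.} Given the gaps and $\omega_S$, any real $I_j$ with zero sum and any complex $J_j$ that satisfy Eq.~(\ref{region}) strictly occur in some junction with single-channel leads.

For equal gaps this gives the optimal form of Eq.~(\ref{old}). Define $x=|I_1|/2e\kappa$, which cannot exceed $1/2$, and $\mu=\kappa^2/\Delta\omega_S$. Then $|J_1|\le 2e\kappa^2Y/\Delta$, that is,
\begin{equation}
\frac{S(2\omega_S)}{S(0)}\le\frac{\kappa^2Y^2}{2\Delta^2x^2}\cosh\frac{\omega_S}{k_BT},
\label{best}
\end{equation}
where, with $\nu=\sqrt{1-\mu^2}$ in the second line,
\[
Y=\begin{cases}
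\sqrt{1/4-x^2}, & 4x^2+\mu^2\ge1,\\[3pt]
[\sqrt{1-2\nu x}-\mu(1-\nu x)]/\nu^2, & 4x^2+\mu^2<1 .
\end{cases}
\]
Both branches are attained by time-reversal symmetric junctions. The first is Eq.~(\ref{old}) for the point contact with the same $\omega_S$ and $|I_1|$. It applies for all $x$ when $\mu\ge1$, which is the golden-ratio condition quoted above. On the second branch the optimum is a resonant level at the Fermi energy. It exceeds the point-contact value by a factor that tends to 4 as $x\to0$ and $\omega_S\to\Delta$.

Our third result covers the line produced by {\it any} two bound states with $E_m\ne E_n$, and it allows spin-orbit and Zeeman terms in $C$. With
\[
A^j_{mn}=2\sqrt{\kappa_{jm}\kappa_{jn}}\,\cos\frac{\gamma_{jm}-\gamma_{jn}}{2},
\]
one has
\begin{equation}
\sum_j\frac{|I^j_{mn}|}{A^j_{mn}}+\frac{|\sum_jI^j_{mn}|}{|E_m-E_n|}\le e .
\label{line}
\end{equation}
Again, all values that satisfy the strict inequality occur. For equal gaps and $\epsilon=|E_m-E_n|/2\Delta$, it follows that
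\begin{equation}
|I^j_{mn}|\le e\Delta\,(1-\epsilon^2)\max\Big\{1,\frac{2\epsilon}{1+\epsilon-\epsilon^2}\Big\}.
\label{ceiling}
\end{equation}
This bound is attained at every $0<\epsilon<1$ with one channel. Further channels or terminals can therefore add lines, but cannot strengthen the best one. For equal gaps and spin-independent scattering, the lines together obey
\begin{equation}
\sum_{E_m>E_n}\frac{|I^j_{mn}|^2}{1-\epsilon_{mn}^2}\le N_j(e\Delta)^2 .
\label{total}
\end{equation}
This limit is approached by a point contact with $N_j$ channels, $\phi=\pi$ and $\alpha\to1$.

To derive these results we express the current through the amplitudes at the interfaces, as is usual in the scattering approach \cite{Park,Fauvel}. We measure the distance $z>0$ along each channel as a time of flight. The superscripts $o$ and $i$ label the electron ($u$) and hole ($v$) waves leaving and entering $C$, and we omit the lead index where possible. The pairs $(u^o,v^i)$ and $(u^i,v^o)$ have the Hamiltonians $\mp i\sigma_3\partial_z+\Delta(\sigma_1\cos\phi_j-\sigma_2\sin\phi_j)$. The bounded solutions decay as $e^{-\kappa z}$, and at $z=0$ they read
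\begin{equation}
\begin{split}
u^o&=\sqrt\kappa\,a\,e^{i(\phi_j+\gamma)/2},\quad v^i=\sqrt\kappa\,a\,e^{-i(\phi_j+\gamma)/2},\\
u^i&=\sqrt\kappa\,b\,e^{i(\phi_j-\gamma)/2},\quad v^o=\sqrt\kappa\,b\,e^{-i(\phi_j-\gamma)/2}.
\end{split}
\label{tails}
\end{equation}
Here $a$ and $b$ are vectors in channel space, which includes spin if the scattering depends on it. The probability of finding the state in the lead is $w_j=|a|^2+|b|^2$. The first pair carries electric current into the lead and the second carries it out, so that
\begin{equation}
I^j_{mn}=eA^j_{mn}\,(a_m^\dagger a_n-b_m^\dagger b_n).
\label{current}
\end{equation}
For a nondegenerate level the Hellmann--Feynman theorem gives
\begin{equation}
\frac{\partial\omega_S}{\partial\phi_j}=\kappa(|a|^2-|b|^2)=\frac{I_j}{2e},\qquad
\frac{\partial\omega_S}{\partial\Delta_j}=w_j\cos\gamma .
\label{HF}
\end{equation}

Let $\psi_n$ and $\chi_n$ be the electron and hole components in $C$, and let $w_C=1-\sum_jw_j$ be their total weight. We introduce the Gram matrices
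\[
\begin{split}
P^e_{mn}&=\psi_m^\dagger\psi_n,\qquad G^j_{mn}=\sqrt{\kappa_m\kappa_n}\,a_m^\dagger a_n,\\
P^h_{mn}&=\chi_m^\dagger\chi_n,\qquad H^j_{mn}=\sqrt{\kappa_m\kappa_n}\,b_m^\dagger b_n,
\end{split}
\]
and the angles $\beta_\pm=(\gamma_m\pm\gamma_n)/2$ in each lead. Since there is no pairing in $C$, electrons and holes obey separate flux balances,
\begin{equation}
\begin{split}
i(E_m-E_n)P^e_{mn}&=\sum_j\big(e^{i\beta_-}H^j_{mn}-e^{-i\beta_-}G^j_{mn}\big),\\
i(E_m-E_n)P^h_{mn}&=\sum_j\big(e^{i\beta_-}G^j_{mn}-e^{-i\beta_-}H^j_{mn}\big).
\end{split}
\label{flux}
\end{equation}
The right-hand sides are the incoming minus the outgoing fluxes of Eq.~(\ref{tails}). Orthonormality reads
\begin{equation}
P^e_{mn}+P^h_{mn}+\sum_j\frac{G^j_{mn}+H^j_{mn}}{\Delta_j\sin\beta_+}=\delta_{mn}.
\label{ortho}
\end{equation}
As $E_m-E_n=-2\Delta_j\sin\beta_+\sin\beta_-$, the sum of Eqs.~(\ref{flux}) follows from Eq.~(\ref{ortho}). Their difference is charge conservation,
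\begin{equation}
ie(E_m-E_n)Q_{mn}=-\sum_jI^j_{mn},\qquad Q=P^e-P^h .
\label{charge}
\end{equation}

The key point is that Eqs.~(\ref{ortho}) and (\ref{charge}) are also {\it sufficient}. Suppose that they hold for $M$ energies, some vectors $a_n,b_n$ and positive definite matrices $P^e,P^h$. We then construct a junction with these bound states, by the realization method familiar from Nevanlinna--Pick interpolation \cite{Ball}. A set of discrete levels with Hamiltonian $h$, coupled to ideal leads by a matrix $W$, is described by \cite{Mahaux}
\begin{equation}
u^o-u^i=-iW^\dagger\psi,\qquad E\psi=h\psi+\tfrac12W(u^i+u^o),
\label{levels}
\end{equation}
where $u^{i}$ and $u^o$ now collect all the leads. Choose a basis $\psi_1,\dots,\psi_M$ of an $M$-dimensional space with Gram matrix $P^e$, and take $u_n^{i,o}$ from Eq.~(\ref{tails}). The first of Eqs.~(\ref{levels}) {\it defines} $W^\dagger$ on this basis, and the second then defines $h$. One finds
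\[
\begin{split}
\psi_m^\dagger h\psi_n-(h\psi_m)^\dagger\psi_n={}&(E_n-E_m)P^e_{mn}\\
&+i(u_m^{o\dagger}u_n^o-u_m^{i\dagger}u_n^i),
\end{split}
\]
which vanishes by the first of Eqs.~(\ref{flux}). Hence $h$ is Hermitian. The hole equation is the complex conjugate of the equation for an electron of opposite spin at energy $-E$. The same construction applied to $v_n^*$, $-E_n$ and $(P^h)^*$ thus gives $h$ and $W$ for the other spin, and completes the junction. Semidefinite $P^{e,h}$ are reached as limits: the replacements $(a,b)\to\sqrt{1-t}\,(a,b)$ and $P^{e,h}\to(1-t)P^{e,h}+t/2$, with small $t>0$, preserve both conditions.

For spin-independent scattering the partner of $(u,v)$ is $(v^*,-u^*)$. By Eq.~(\ref{tails}) its amplitudes are $(a_{\bar m},b_{\bar m})=-i(b_m^*,-a_m^*)$. This vector is orthogonal to $(a_m,b_m)$ and has the same norm. Projecting $(a_n,-b_n)$ on these two vectors, and using Eq.~(\ref{current}) and Bessel's inequality, we get
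\begin{equation}
\Big|\frac{I^j_{mn}}{A^j_{mn}}\Big|^2+\Big|\frac{I^j_{\bar mn}}{A^j_{\bar mn}}\Big|^2\le e^2w_{jm}w_{jn}.
\label{bessel}
\end{equation}
{\it Equality holds when $N_j=1$}, because the two vectors then span the space. In a single-channel lead the lines at $|E_m-E_n|$ and $E_m+E_n$ therefore share a total strength that is fixed, through Eq.~(\ref{HF}), by static level shifts. For $m=n$ we have $A_{nn}=2\kappa$ and $A_{\bar nn}=2\kappa^2/\Delta$, so that
\begin{equation}
I_j^2+\frac{\Delta_j^2}{\kappa_j^2}|J_j|^2\le(2e\kappa_jw_j)^2 .
\label{ellipse}
\end{equation}
In the normal region $|Q_{\bar nn}|=2|\chi^T\psi|\le w_C$. By Eq.~(\ref{charge}) this means $|\sum_jJ_j|\le2e\omega_Sw_C$, while the diagonal element of the same equation gives $\sum_jI_j=0$. Since the probabilities add up to one, Eq.~(\ref{region}) follows.

Equation (\ref{exact}) comes from the equality case of Eq.~(\ref{ellipse}). With Eq.~(\ref{HF}), this case reads
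\begin{equation}
\frac{|J_1|^2}{I_1^2}=\frac{\kappa_1^2}{\Delta_1^2}
\Big[\Big(\frac{\kappa_1\Delta_1}{\omega_S}\,\frac{\partial\omega_S/\partial\Delta_1}{\partial\omega_S/\partial\phi_1}\Big)^2-1\Big],
\label{static}
\end{equation}
whatever is attached to the single-channel lead 1. For two such leads we write the normal-state scattering matrix as
\[
s(E)=e^{i\eta}\begin{pmatrix}\rho^*&i\sqrt\alpha\,e^{i\xi}\\ i\sqrt\alpha\,e^{-i\xi}&\rho\end{pmatrix},\qquad r=e^{i\eta}\rho ,
\]
and put $\phi_0=\xi_++\xi_-$, where the subscripts refer to the energies $\pm E$. The levels solve $\det(1-U)=0$ \cite{Beenakker}, with $U=Ze^{i\hat\phi}s_-^*Ze^{-i\hat\phi}s_+$, $Z={\rm diag}(e^{-i\gamma_j})$ and $\hat\phi={\rm diag}(\phi_j)$. We expand the determinant as $1-{\rm Tr}\,U+\det U$ and divide by $2e^{i(\eta_+-\eta_--\gamma_1-\gamma_2)}$, which gives
\begin{equation}
\begin{split}
F&\equiv{\rm Re}\,\Xi-\sqrt{\alpha_+\alpha_-}\,\cos(\phi-\phi_0)=0,\\
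\Xi&=e^{i(\gamma_1+\gamma_2-\eta_++\eta_-)}\,(1-e^{-2i\gamma_2}r_+r_-^*).
\end{split}
\label{secular}
\end{equation}
The gap $\Delta_1$ enters only through $\gamma_1$, and $\partial\gamma_1/\partial\Delta_1=E/\kappa_1\Delta_1$. By implicit differentiation, the quantity in parentheses in Eq.~(\ref{static}) equals $\partial_{\gamma_1}F/\partial_\phi F$. Now $\partial_{\gamma_1}F=-{\rm Im}\,\Xi$, so that at $F=0$
\[
\begin{split}
(\partial_{\gamma_1}F)^2-(\partial_\phi F)^2&=|\Xi|^2-\alpha_+\alpha_-\\
&=|e^{-i\gamma_2}r_+-e^{i\gamma_2}r_-|^2 .
\end{split}
\]
The last step uses $\alpha=1-|r|^2$ and the identity $|1-pq^*|^2-(1-|p|^2)(1-|q|^2)=|p-q|^2$. Dividing by $(\partial_\phi F)^2=\alpha_+\alpha_-\sin^2(\phi-\phi_0)$ yields Eq.~(\ref{exact}).

To see that Eq.~(\ref{region}) is the only restriction, let it hold strictly. With one channel per lead we can choose $a_j,b_j$ so that
\[
2e\kappa_j(|a_j|^2-|b_j|^2)=I_j,\qquad 4ie\kappa_j^2a_jb_j/\Delta_j=J_j .
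\]
Equation (\ref{ellipse}) is then an equality, and the number $q=\sum_jJ_j/2ie\omega_S$ satisfies $|q|<w_C$. Take two-component vectors with $|\psi|^2=|\chi|^2=w_C/2$ and $2\chi^T\psi=q$. The vectors $\psi$ and $\chi^*$ are linearly independent, and the pair of states $n,\bar n$ satisfies Eqs.~(\ref{ortho}) and (\ref{charge}). The construction above gives one pair $h,W$ for which $u$ is a solution at $\omega_S$ and $v^*$ is a solution at $-\omega_S$. Using it for both spins gives the required junction.

A resonant level \cite{Houten} reaches the boundary of Eq.~(\ref{region}). Take real $a_j,b_j$ such that $\sum_j\kappa_j(a_j^2-b_j^2)=0$ and
\[
c^2\equiv-\frac{1}{\omega_S}\sum_j\kappa_ja_jb_j\sin\gamma_j>0 .
\]
Choose each $\phi_j$ so that $u_j^o-u_j^i$ is real, and call this number $W_jc$. Equation (\ref{tails}) then gives $v^{o*}=u^i$, $v^{i*}=u^o$ and $\frac12\sum_jW_j(u_j^i+u_j^o)=i\omega_Sc$. Thus Eqs.~(\ref{levels}) hold for a single level with $h=0$ and real couplings $W_j$, both for $u$ at $\omega_S$ with $\psi=ic$ and for $v^*$ at $-\omega_S$ with $\chi^*=-ic$. Here $w_C=2c^2=|\sum_jJ_j|/2e\omega_S$, so that Eq.~(\ref{region}) is an equality for the normalized state. The pair $(a_j^2-b_j^2,\,2a_jb_j)$ takes all real values, and the common phase of the $J_j$ is a convention. Every boundary point at which the $J_j$ are collinear in the complex plane, with nonzero sum, is therefore realized in this way.

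For equal gaps, put $y=\Delta|J_1|/2e\kappa^2$ and $y'=\Delta|\sum_{j\ne1}J_j|/2e\kappa^2$. The triangle inequality reduces Eq.~(\ref{region}) to
\[
\sqrt{x^2+y^2}+\sqrt{x^2+y'^2}+\mu|y-y'|\le1 .
\]
The left-hand side is convex in $y'$. If $y\le\mu\sqrt{x^2+y^2}$, its minimum lies at $y'=y$ and equals $2\sqrt{x^2+y^2}$. Otherwise it lies at $y'=\mu x/\nu<y$ and equals $\sqrt{x^2+y^2}+\mu y+\nu x$. This minimum increases with $y$, and setting it equal to one gives $y=Y$. The first branch is attained by the point contact with $\alpha=(\kappa^2+4x^2\omega_S^2)/\Delta^2$ and $\sin^2(\phi/2)=\kappa^2/\alpha\Delta^2$, as substitution in Eq.~(\ref{old}) shows. On the second branch we take two leads with antiparallel $J_1,J_2$ of different moduli, and the resonant level gives equality. This proves Eq.~(\ref{best}).

The derivation of Eq.~(\ref{line}) does not use the partner states, and so allows spin-dependent scattering. By Eq.~(\ref{current}) and the Cauchy--Schwarz inequality,
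\[
\frac{|I^j_{mn}|}{eA^j_{mn}}\le\frac{w_{jm}+w_{jn}}{2},\qquad
|Q_{mn}|\le\frac{w_{Cm}+w_{Cn}}{2}.
\]
Adding these and using Eq.~(\ref{charge}) gives Eq.~(\ref{line}). Conversely, suppose that $I^j_{mn}=eA^j_{mn}w_je^{i\theta_j}$ satisfy the strict inequality. Take $a_m=b_m=\sqrt{w_j/2}$ and $a_n=-b_n=e^{i\theta_j}\sqrt{w_j/2}$ in lead $j$. Let $P^{e,h}$ have diagonal entries $w_C/2$ and off-diagonal entries $\pm Q_{mn}/2$, with $Q_{mn}$ given by Eq.~(\ref{charge}). These matrices are positive definite and Eq.~(\ref{ortho}) holds, so that the required junction exists.

For equal gaps $A^j_{mn}=A$ is the same in all leads, and Eq.~(\ref{line}) implies
\[
|I^j_{mn}|\Big[\frac1A+\frac1{\max(A,2\Delta\epsilon)}\Big]\le e .
\]
Since $\epsilon=\sin\beta_+|\sin\beta_-|$, we have $\cos^2\beta_-\le1-\epsilon^2$. Moreover $\sin\gamma_m\sin\gamma_n=\sin^2\beta_+-\sin^2\beta_-\le\cos^2\beta_-$. Hence $A\le2\Delta(1-\epsilon^2)$, which gives Eq.~(\ref{ceiling}). The optimal junctions found above attain it at $x=0$, where $Y=\max\{1/2,\,1/(1+\mu)\}$ and $\mu=(1-\epsilon^2)/\epsilon$.

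It remains to prove Eq.~(\ref{total}). For any finite set of levels let $G=\sum_jG^j$ and $H=\sum_jH^j$. Eliminating $G$ from Eqs.~(\ref{flux}) gives
\[
e^{i\beta_-}P^e_{mn}+e^{-i\beta_-}P^h_{mn}+\frac{2\cos\beta_-}{\Delta\sin\beta_+}H_{mn}=\delta_{mn}
\]
for $E_m\ne E_n$. For $E_m=E_n$ the same relation follows from Eq.~(\ref{ortho}), because Eqs.~(\ref{flux}) then give $G_{mn}=H_{mn}$. The first two terms are positive semidefinite matrices. With $\tau_n=\tan(\gamma_n/2)>0$ one has
\[
\frac{\cos\beta_-}{\sin\beta_+}=1+(1-\tau_m)(1-\tau_n)\int_0^\infty\!d\lambda\,e^{-(\tau_m+\tau_n)\lambda},
\]
and the entrywise product of the last term with $H$ is also positive semidefinite. Therefore $H\le\Delta/2$ as a matrix. Eliminating $H$ instead gives $G\le\Delta/2$. The matrices $G^j$ and $H^j$ thus have eigenvalues in $[0,\Delta/2]$, and their rank is at most $N_j$. Using Eq.~(\ref{current}) and ${\rm Tr}\,G^jH^j\ge0$, we obtain
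\[
\sum_{m,n}\frac{|I^j_{mn}|^2}{\cos^2\beta_-}=4e^2\,{\rm Tr}\,(G^j-H^j)^2\le2N_j(e\Delta)^2 .
\]
Each line appears twice in this sum and $\cos^2\beta_-\le1-\epsilon^2$, so that Eq.~(\ref{total}) follows. A point contact at $\phi=\pi$ contributes $\alpha(e\Delta)^2$ per channel to its left-hand side, which shows that the constant cannot be lowered.

We close with a remark on the scope of these results. They refer to the unbroadened discrete lines, and not to the background due to the continuum. The excess over Eq.~(\ref{old}) is caused by charge oscillating in $C$. Indeed, for two leads with equal gaps, Eq.~(\ref{region}) and the triangle inequality show that the symmetrized current $(I^1-I^2)/2$ always obeys the first branch of Eq.~(\ref{best}). We have not included electron interactions, and in particular neither the screening of this charge nor collective modes such as the plasma resonance. Equation (\ref{ceiling}) involves only the gap and the frequency of the line. A measured matrix element above it could not be explained by any choice of length, disorder, spin-orbit coupling or channel number, and would require physics beyond this model.

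\

\noindent
PACS numbers: 74.50.+r, 74.45.+c, 72.70.+m

\end{document}
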